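\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{hyperref}
\usepackage{indentfirst}
\usepackage[a4paper]{geometry}

\newtheorem{theoremletters}{Theorem}
\renewcommand{\thetheoremletters}{\Alph{theoremletters}}
\newtheorem{corollaryletters}[theoremletters]{Corollary}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\ce}[2]{\operatorname{C}_{#1}(#2)}
\newcommand{\dl}{\operatorname{dl}}

\begin{document}

\title{\bf Bounded class sizes in the factors of a product of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that a factorised group $G=AB$ is soluble-by-finite whenever the conjugacy classes of $A$ and of $B$ have bounded size, that is, whenever $A'$ and $B'$ are finite. No other assumption is made on $G$. The index and the derived length of the soluble radical are bounded in terms of these class sizes. If the factors are also nilpotent, then $G$ is soluble.
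\end{abstract}


\section{Introduction}

The groups in this paper may be infinite. Two classical theorems lie behind it. One is due to B.\,H. Neumann (\cite{NEU}): the conjugacy class sizes of a group are bounded if and only if its derived subgroup is finite. The other is due to It\^o (\cite{ITO}): a product of two abelian subgroups is metabelian. Together they raise a natural problem. If $G=AB$, and both $A$ and $B$ have finite derived subgroup, must $G$ have a soluble subgroup of finite index? We answer this question affirmatively.

It\^o's theorem has been hard to extend to arbitrary groups, and most of the theory of infinite products assumes from the outset that $G$ is close to being soluble (see \cite{AFG}). An important exception is the theorem of N.\,S. Chernikov that a product of two central-by-finite groups is soluble-by-finite (see \cite[Section 2.2]{AFG}). Central-by-finite groups have finite derived subgroup, but the converse fails: an infinite extraspecial group has derived subgroup of prime order and is not even abelian-by-finite. For factors with finite derived subgroups, bounds on the derived length of $G$ were given by Zaitsev (\cite{ZAI}) when one factor is abelian, and by Kazarin (\cite{KAZ}), Morigi (\cite{MOR}) and Mann (\cite{MAN}) for finite soluble groups or finite $p$-groups. The analogue of our problem for Lie algebras was solved by Petravchuk (\cite{PET}) in 1995. As far as we know, the problem for groups has remained open.

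Bounding the nilpotency classes of the factors, instead of their class sizes, is not enough. A finite product of two nilpotent groups is soluble by the theorem of Kegel and Wielandt (\cite{KEG}, \cite{WIE}), but Cossey and Stonehewer (\cite{CS}) showed that its derived length may exceed the sum of the two classes. Very recently, finite products of two groups of class at most two with arbitrarily large derived length were constructed in \cite{EXA}. Consequently, an infinite product of two such groups need not be soluble.

Our setting is related to the work of Felipe, Mart\'inez-Pastor and Ortiz-Sotomayor (\cite{FMO}). Their idea is to restrict the class sizes only of the elements of $A\cup B$. An arbitrary element is then split along the factorisation, so that commutators can be computed from elements of the factors, and a minimal counterexample is studied through its factorised subgroups and a minimal normal subgroup. In this way they prove, for instance, that a finite $p$-group $P=AB$ has $\abs{P'}\leq p^2$ if $\abs{x^P}\leq p$ for all $x\in A\cup B$. In \cite{FMO} the class sizes are measured in the whole group. Here they are measured \emph{inside each factor}. This is much weaker information, since an element of $A$ may now have infinitely many conjugates in $G$.

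We write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$. For a subset $X$ and a subgroup $H$ of a group, $X^H$ is the set of all $H$-conjugates of elements of $X$. A group is \emph{soluble-by-finite} if it has a soluble subgroup of finite index. The terms of the derived series of $H$ are denoted by $H^{(j)}$, and $\dl(H)$ is the derived length of a soluble group $H$. If $H$ is finite, $\lambda(H)$ is the number of prime factors of $\abs{H}$, counted with multiplicity. Logarithms are to base $2$.

Our main result contains Chernikov's theorem, and it is the counterpart for groups of Petravchuk's theorem.

\begin{theoremletters}
\label{teoA}
Let $G=AB$ be the product of the subgroups $A$ and $B$. If $A'$ and $B'$ are finite, then $G$ is soluble-by-finite.
\end{theoremletters}

Here ``soluble'' cannot be replaced by ``metabelian'', even when $A$ is abelian and $\abs{B'}=2$ (Example \ref{ex1}). Nor is it enough that the classes of the factors be finite, without a common bound (Example \ref{ex2}).

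The derived length of the soluble part of $G$ satisfies a linear bound, of the kind obtained in the papers quoted above.

\begin{theoremletters}
\label{teoB}
Let $G=AB$ be the product of the subgroups $A$ and $B$, with $A'$ and $B'$ finite. Then every soluble normal subgroup of $G$ has derived length at most $4\lambda(A')+3\lambda(B')+2$.
\end{theoremletters}

In terms of class sizes we obtain the following uniform statement.

\begin{theoremletters}
\label{teoC}
For every positive integer $n$ there is an integer $f(n)$ with the following property. If $G=AB$, and $\abs{a^A}\leq n$ and $\abs{b^B}\leq n$ for all $a\in A$ and $b\in B$, then $G$ has a soluble normal subgroup of index at most $f(n)$ and derived length at most $28(\log n)^2+2$.
\end{theoremletters}

For periodic factors, bounds in terms of $n$ hold even if only the elements of prime power order are considered, as in \cite{FMO} (Corollary \ref{corpp}). Finally, we get a version of the Kegel--Wielandt theorem for infinite groups. By \cite{EXA}, its finiteness hypothesis cannot be omitted.

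\begin{corollaryletters}
\label{corD}
Let $G=AB$ be the product of the nilpotent subgroups $A$ and $B$. If $A'$ and $B'$ are finite, then $G$ is soluble, and $\dl(G)\leq 4\lambda(A')+3\lambda(B')+2$.
\end{corollaryletters}

Section \ref{sec2} contains the auxiliary facts. Theorem \ref{teoA} is proved in Section \ref{sec3}. The remaining results, together with an application to skew braces, are deduced in Section \ref{sec4}. The classification of finite simple groups is not used.


\section{Preliminary results}
\label{sec2}

The following standard facts will often be used without mention.

\begin{lemma}
\label{basic}
\emph{(a)} A soluble-by-finite group has a largest soluble normal subgroup, and it has finite index.

\emph{(b)} Subgroups, quotients and extensions of soluble-by-finite groups are soluble-by-finite.

\emph{(c)} If $H'$ is finite, then $H$ is soluble-by-finite and $\abs{h^H}\leq\abs{H'}$ for all $h\in H$.
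\end{lemma}

\begin{proof}
For (a), take a soluble normal subgroup of least index. In (b) only extensions need an argument. Let $N$ and $H/N$ be soluble-by-finite. Factoring out the largest soluble normal subgroup of $N$, we may assume that $N$ is finite. Then $C=\ce{H}{N}$ has finite index, $C\cap N$ is abelian, and $C/(C\cap N)$ embeds in $H/N$. So $C$ and $H$ are soluble-by-finite. For (c), note that $\ce{H}{H'}$ is nilpotent and of finite index, and that $h^H\subseteq hH'$.
\end{proof}

We need precise forms of the two theorems mentioned at the beginning.

\begin{theorem}\emph{(\cite{ITO})}
If $G=AB$ with $A$ and $B$ abelian, then $G''=1$.
\end{theorem}

\begin{theorem}\emph{(\cite{NEU}, \cite{NV})}
\label{bfc}
If every conjugacy class of a group $H$ has at most $n$ elements, then $H'$ is finite and $\abs{H'}\leq n^{(3+5\log n)/2}$.
\end{theorem}

The next lemma provides the factorised subgroups to which induction will be applied (compare \cite[Section 1.1]{AFG}).

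\begin{lemma}
\label{fact}
Let $G=AB$ be the product of the subgroups $A$ and $B$.

\emph{(a)} If $A\leqslant H\leqslant G$, then $H=A(B\cap H)$.

\emph{(b)} $\langle (B')^G\rangle=\langle (B')^A\rangle$.

\emph{(c)} Let $M$ be normal in $G$, and set $A_1=A\cap BM$ and $B_1=B\cap AM$. Then $AM\cap BM=A_1B_1=A_1M=B_1M$.
\end{lemma}

\begin{proof}
Part (a) is the modular law, and (b) holds because $G=BA$. If $a\in A$, $b\in B$ and $ab\in AM\cap BM$, then $a\in A_1$ and $b\in B_1$. This gives the first equality in (c), and the others follow from the modular law.
\end{proof}

\begin{lemma}
\label{indep}
Let $M_1,\ldots,M_r$ be distinct normal subgroups of a group $K$ such that every $K/M_i$ is non-abelian simple. Then the natural map $K\to K/M_1\times\cdots\times K/M_r$ is onto.
\end{lemma}

\begin{proof}
We may assume $r\geq 2$. Fix $i$. Each $M_j$ with $j\neq i$ maps onto the perfect group $K/M_i$, and hence so does an iterated commutator of all these subgroups. That commutator lies in $\bigcap_{j\neq i}M_j$. Thus the image of $K$ contains the $i$th direct factor.
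\end{proof}

Let $N$ be a subgroup of $G$. We call a subset of $G$ \emph{$N$-small} if it lies in finitely many left cosets of $N$. For $N=1$, part (b) below is Dietzmann's lemma (\cite[14.5.7]{ROB}), and the proof adapts the usual one. Related statements occur in Trofimov's work on bounded automorphisms of graphs (\cite{TRO}).

\begin{lemma}
\label{small}
Let $N$ be a subgroup of a group $G$.

\emph{(a)} A product of finitely many $N$-small normal subsets of $G$ is $N$-small.

\emph{(b)} Let $W$ be an $N$-small normal subset of $G$, and let $e$ be a positive integer with $q^e=1$ for all $q\in W$. If $L=\langle W\rangle$, then $\abs{L:L\cap N}$ is finite.
\end{lemma}

\begin{proof}
(a) If $X$ is a normal subset and $Y\subseteq\bigcup_i t_iN$, then $XY\subseteq\bigcup_i Xt_iN=\bigcup_i t_iXN$. So $XY$ is $N$-small if $X$ and $Y$ are.

(b) Let $\Lambda_j$ be the set of cosets $q_1\cdots q_iN$ with $0\leq i\leq j$ and $q_1,\ldots,q_i\in W$. Each $\Lambda_j$ is finite by (a). Since the elements of $W$ have finite order, the union of the $\Lambda_j$ is the set of all left cosets of $N$ which meet $L$. Every $q\in W$ induces a map $\Lambda_{e-1}\to\Lambda_e$ by left multiplication. Let $\mu$ be the number of maps arising in this way. It suffices to show that $\Lambda_m=\Lambda_{m-1}$ whenever $m>(e-1)\mu$.

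Let $q_1,\ldots,q_m\in W$. Some $e$ of them, say $q_{i_1},\ldots,q_{i_e}$ with $i_1<\cdots<i_e$, induce the same map on $\Lambda_{e-1}$. Hence $q_{i_1}\cdots q_{i_e}N=q_{i_e}^{\,e}N=N$. The rule $qq'=(qq'q^{-1})q$ allows us to move these $e$ elements to the right without changing them, so that
$$q_1\cdots q_m=q'_1\cdots q'_{m-e}\,q_{i_1}\cdots q_{i_e}$$
for suitable $q'_1,\ldots,q'_{m-e}\in W$. Therefore $q_1\cdots q_mN\in\Lambda_{m-e}\subseteq\Lambda_{m-1}$.
\end{proof}


\section{Factors with bounded class sizes}
\label{sec3}

In the three propositions of this section, $G=AB$ is a group in which $\abs{a^A}\leq n$ and $\abs{b^B}\leq n$ for all $a\in A$ and $b\in B$. The first one is the only place where commutators are computed from the factorisation. For $n=1$ it says that $[x,G]$ centralises $[w,G]$, which is the substance of It\^o's theorem.

\begin{proposition}
\label{colour}
Let $x\in A$ and $w\in B$. The set $x^G\times w^G$ can be coloured with at most $n^4$ colours in such a way that the following holds. If $s_1,s_2\in x^G$ and $q_1,q_2\in w^G$, and the four pairs $(s_i,q_j)$ have the same colour, then $s_1^{-1}s_2$ commutes with $q_1^{-1}q_2$.
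\end{proposition}

\begin{proof}
For each of the at most $n^2$ pairs $(x_0,w_0)\in x^A\times w^B$, choose $y_0\in A$ and $v_0\in B$ with $w_0x_0^{-1}=y_0^{-1}v_0$, that is,
\begin{equation}
\label{eq1}
y_0w_0=v_0x_0.
\end{equation}
Let $\Sigma$ be the union of the corresponding sets $y_0^A\times v_0^B$. Then $\abs{\Sigma}\leq n^4$. We claim that for all $g,h\in G$ there is a pair $(y,v)\in\Sigma$ such that
\begin{equation}
\label{eq2}
y^gw^h=v^hx^g.
\end{equation}
Write $hg^{-1}=ba$ with $b\in B$ and $a\in A$, and take $x_0=x^{a^{-1}}$ and $w_0=w^b$. Conjugating (\ref{eq1}) by the element $ag=b^{-1}h$ gives (\ref{eq2}) with $y=y_0^a$ and $v=v_0^{b^{-1}}$, as claimed.

For each $s\in x^G$ fix $g(s)\in G$ with $s=x^{g(s)}$, and for each $q\in w^G$ fix $h(q)\in G$ with $q=w^{h(q)}$. Colour $(s,q)$ with a pair $(y,v)\in\Sigma$ which satisfies (\ref{eq2}) for $g=g(s)$ and $h=h(q)$.

Suppose that the four pairs $(s_i,q_j)$ have colour $(y,v)$, and put $r_i=y^{g(s_i)}$ and $p_j=v^{h(q_j)}$. Then $r_iq_j=p_js_i$ for $i,j\in\{1,2\}$. Hence $r_1q_js_1^{-1}=p_j=r_2q_js_2^{-1}$, and so
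$$q_j(s_1^{-1}s_2)q_j^{-1}=r_1^{-1}r_2 \qquad (j=1,2).$$
The right-hand side does not depend on $j$. Thus $q_1^{-1}q_2$ centralises $s_1^{-1}s_2$.
\end{proof}

The first consequence will give us finite quotients of a minimal normal subgroup.

\begin{proposition}
\label{quot}
Let $w\in B\cap\langle A^G\rangle$ have finite order, and let $K$ be a subgroup of $\langle w^G\rangle$. If $K$ has no proper subgroup of finite index, then $K$ is abelian.
\end{proposition}

\begin{proof}
Put $W=w^G$ and $L=\langle W\rangle$. For $c\in G$ define $\varphi_c:W\to G$ by $\varphi_c(q)=qcq^{-1}$. Given an ultrafilter $\mathcal{U}$ on $W$, set
$$N_{\mathcal{U}}=\{c\in G \: : \: \varphi_c \text{ is constant on some member of } \mathcal{U}\}.$$
This is a subgroup of $G$, because $\mathcal{U}$ is closed under finite intersections.

Let $x\in A$, and colour $x^G\times W$ as in Proposition \ref{colour}. For each $s\in x^G$ there is a unique colour $\chi(s)$ such that the set
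$$U_s=\{q\in W \: : \: (s,q) \text{ has colour } \chi(s)\}$$
belongs to $\mathcal{U}$. If $\chi(s_1)=\chi(s_2)$, then $s_1^{-1}s_2$ commutes with $q_1^{-1}q_2$ for all $q_1,q_2\in U_{s_1}\cap U_{s_2}$. This means that $\varphi_{s_1^{-1}s_2}$ is constant on $U_{s_1}\cap U_{s_2}$, and so $s_1N_{\mathcal{U}}=s_2N_{\mathcal{U}}$. Therefore $x^G$ is $N_{\mathcal{U}}$-small for every $x\in A$.

Since $w\in\langle A^G\rangle$, there are $x_1,\ldots,x_m\in A$ with $W\subseteq x_1^G\cdots x_m^G$. By Lemma \ref{small}, $W$ is $N_{\mathcal{U}}$-small and $\abs{L:L\cap N_{\mathcal{U}}}$ is finite. The hypothesis on $K$ now gives $K\leqslant N_{\mathcal{U}}$, and this holds for every ultrafilter $\mathcal{U}$ on $W$.

Let $c\in K$. If $\varphi_c$ took infinitely many values, the complements in $W$ of its fibres would have the finite intersection property. An ultrafilter $\mathcal{U}$ containing all of them would satisfy $c\notin N_{\mathcal{U}}$, which is impossible. So $\varphi_c$ takes finitely many values, that is, $W$ is $\ce{G}{c}$-small. By Lemma \ref{small} (b) again, $\ce{L}{c}$ has finite index in $L$. Hence $K$ centralises $c$.
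\end{proof}

The second consequence limits the number of simple quotients on which an element of $A$ and an element of $B$ can both act non-trivially.

\begin{proposition}
\label{supp}
Let $K$ be a normal subgroup of $G$, and let $I$ be a $G$-invariant set of normal subgroups of $K$ with non-abelian simple quotients. For $g\in G$ put
$$\sigma(g)=\{M\in I \: : \: [g,K]\not\leqslant M\}.$$
There is an integer $c(n)$, depending only on $n$, such that $\abs{\sigma(x)\cap\sigma(w)}<c(n)$ for all $x\in A$ and $w\in B$.
\end{proposition}

\begin{proof}
Let $k=n^4$, and consider a grid with $k+1$ rows and $k^{k+1}+1$ columns. By a \emph{rectangle} we mean a quadruple $R=(i,i',j,j')$, where $i<i'$ are rows and $j<j'$ are columns. If the cells are coloured with $k$ colours, then two columns are coloured identically, and some colour is repeated within these columns. So there is a rectangle whose four corners have the same colour. Let $\rho$ be the number of rectangles, and set $c(n)=9\rho$.

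Suppose that $\abs{\sigma(x)\cap\sigma(w)}\geq 9\rho$. We can choose, for each rectangle $R$, a subgroup $M_R\in\sigma(x)\cap\sigma(w)$ so that the sets
$$J_R=\{M_R,\ M_R^{x^{-1}},\ M_R^{w^{-1}}\}\subseteq I$$
are pairwise disjoint. Indeed, each choice excludes at most nine candidates for the later ones.

The subgroup $[x,K]$ is normal in $K$ and is not contained in $M_R$. Hence the images of the commutators $[x,g]$, with $g\in K$, generate $K/M_R$. The same is true for $w$. As $K/M_R$ is not abelian, there are $g_R,h_R\in K$ such that $[x,g_R]$ and $[w,h_R]$ do not commute modulo $M_R$.

By Lemma \ref{indep}, we can find elements $g_i\in K$, one for each row, and $h_j\in K$, one for each column, such that for every rectangle $R=(i,i',j,j')$ we have
$$g_i\equiv 1,\qquad g_{i'}\equiv g_R,\qquad h_j\equiv 1,\qquad h_{j'}\equiv h_R$$
modulo each member of $J_R$. Put $s_i=x^{g_i}$ and $q_j=w^{h_j}$. For $g\in K$, the class of $[x,g]=(g^{-1})^xg$ modulo $M_R$ depends only on the classes of $g$ modulo $M_R$ and $M_R^{x^{-1}}$, and similarly for $w$. Thus, modulo $M_R$,
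$$s_i^{-1}s_{i'}=[x,g_i]^{-1}[x,g_{i'}]\equiv[x,g_R],\qquad q_j^{-1}q_{j'}=[w,h_j]^{-1}[w,h_{j'}]\equiv[w,h_R].$$
So there is no rectangle for which $s_i^{-1}s_{i'}$ commutes with $q_j^{-1}q_{j'}$. Now give the cell $(i,j)$ the colour of $(s_i,q_j)$ in Proposition \ref{colour}. A rectangle with four corners of the same colour yields a contradiction.
\end{proof}

We are ready to prove the main result.

\begin{proof}[Proof of Theorem \ref{teoA}]
Assume that the theorem fails, and take a counterexample $G=AB$ with $\abs{A'}+\abs{B'}$ as small as possible. By It\^o's theorem and symmetry, we may suppose that $B'\neq 1$.

\medskip

\emph{Step 1. We may assume that $B'\neq 1$ and that $G=AN$ for every normal subgroup $N\neq 1$ of $G$.}

Let $L=\langle (B')^G\rangle$. By minimality $G/L$ is soluble-by-finite, so $L$ is not. Hence $AL=A(B\cap AL)$ is also a counterexample, and minimality gives $(B\cap AL)'=B'$. By Lemma \ref{fact} (b), $L$ is the normal closure of $B'$ in $AL$. We may therefore replace $G$ by $AL$. By the same lemma, we then have $G=\langle A,B'\rangle$.

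As $A$ is soluble-by-finite, $A\neq G$, and so $B'\not\leqslant A$. Since $B'$ is finite, Zorn's lemma provides a normal subgroup $M$ of $G$ which is maximal subject to $B'\not\leqslant AM$. We have $AM=A(B\cap AM)$ and $(B\cap AM)'\leqslant B'\cap AM<B'$. By minimality, $AM$ is soluble-by-finite. Hence so is $M$, and $G/M$ is a counterexample in which the image of $B'$ is not trivial. If $N$ is a normal subgroup of $G$ properly containing $M$, then $B'\leqslant AN$, whence $AN=G$. Replacing $G$ by $G/M$ completes this step.

\medskip

\emph{Step 2. $G$ has a normal subgroup $K\neq 1$ which lies in every non-trivial normal subgroup of $G$. Moreover, $K'=K$ and $\ce{G}{K}=1$.}

By Step 1, $\abs{(G/N)'}\leq\abs{A'}$ for every normal subgroup $N\neq 1$. In particular no such $N$ is soluble-by-finite. Choose a normal subgroup $N_0\neq 1$ with $\abs{(G/N_0)'}$ as large as possible, and put $K=N_0\cap G'$. Then $\abs{G':K}=\abs{(G/N_0)'}$ is finite while $G'$ is infinite, so $K\neq 1$.

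Let $N\neq 1$ be normal in $G$. If $K\cap N=1$, then $G$ embeds in $G/K\times G/N$, and $G'$ is finite. So $K\cap N\neq 1$, and the choice of $N_0$ gives
$$\abs{G':K\cap N}=\abs{(G/(K\cap N))'}\leq\abs{G':K}.$$
Thus $K\leqslant N$. Since $K$ is not abelian, applying this to $K'$ and to $\ce{G}{K}$ shows that $K'=K$ and $\ce{G}{K}=1$.

\medskip

\emph{Step 3. $K$ has a normal subgroup $M_0$ such that $K/M_0$ is a finite non-abelian simple group.}

From now on let $n$ be a bound for the class sizes of $A$ and of $B$. Since $G\neq B$, we have $A\neq 1$, and Step 1 gives $\langle A^G\rangle=G$. Take $1\neq w\in B'$. Then $w$ has finite order, and $K\leqslant\langle w^G\rangle$ by Step 2. By Proposition \ref{quot}, the non-abelian group $K$ has a proper subgroup of finite index. So it has a finite simple quotient, which is not abelian because $K'=K$.

\medskip

\emph{Step 4. The final contradiction.}

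Let $I$ be the set of $G$-conjugates of $M_0$. Their intersection is trivial by Step 2, and $A$ is transitive on $I$ because $G=KA$. Define $\sigma(g)$ as in Proposition \ref{supp}. Note that $\sigma(g^h)=\sigma(g)^h$ for $g,h\in G$. Moreover, $\sigma(g)$ is empty only for $g=1$, since $\ce{G}{K}=1$.

Fix $1\neq x\in A$. By transitivity, $I$ is the union of the sets $\sigma(x^a)$ with $a\in A$, and there are at most $n$ of them. Therefore Proposition \ref{supp} implies that
\begin{equation}
\label{eq3}
\abs{\sigma(b)}\leq n\,c(n)\qquad\text{for all } b\in B.
\end{equation}

For $H\leqslant G$ put $\sigma(H)=\bigcup_{h\in H}\sigma(h)$. We claim that $H$ is finite if $\sigma(H)$ is finite. Indeed, $\sigma(H)$ is $H$-invariant, so $H$ acts on the finite group $K/\bigcap_{M\in\sigma(H)}M$. An element $h$ in the kernel of this action has $\sigma(h)=\emptyset$, and so $h=1$.

For each $M\in I$, the set
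$$G_M=\{g\in G \: : \: M\notin\sigma(g)\}=\{g\in G \: : \: k^gM=kM \text{ for all } k\in K\}$$
is a subgroup of $G$. Let $H=\langle b_1,\ldots,b_r\rangle$ be a finitely generated subgroup of $B$. Then $\sigma(H)=\sigma(b_1)\cup\cdots\cup\sigma(b_r)$ is finite by (\ref{eq3}), so $H$ is finite. If $M\in\sigma(H)$, then $H\cap G_M$ is a proper subgroup of $H$, and hence $M\in\sigma(h)$ for at least half of the elements $h\in H$. Consequently
$$\tfrac{1}{2}\abs{H}\abs{\sigma(H)}\leq\sum_{h\in H}\abs{\sigma(h)}\leq\abs{H}\,n\,c(n).$$
Thus $\abs{\sigma(H)}\leq 2n\,c(n)$ for every finitely generated subgroup $H$ of $B$, and so $\abs{\sigma(B)}\leq 2n\,c(n)$. By the claim, $B$ is finite. But then $A$ has finite index in $G$, and $G$ is soluble-by-finite. This contradiction proves the theorem.
\end{proof}

\begin{example}
\label{ex1}
Let $B$ be an infinite extraspecial $2$-group, with $B'=\langle z\rangle$, and let $G=\mathbb{Z}\wr B$. Then $G=AB$, where the base group $A$ is the group ring $\mathbb{Z}B$ regarded as a right $B$-module. The class sizes of the factors are at most $2$. Let $H$ be a normal subgroup of $G$ of finite index $m$. As $B$ is not abelian-by-finite, $H\cap B$ is not abelian. So $z\in H'$, and there exists $b\in(H\cap B)\setminus B'$. Now $H$ contains the element $m\cdot 1$ of $\mathbb{Z}B$. Hence $H'$ contains $m(b-1)$, and $H''$ contains $m(b-1)(z-1)\neq 0$. Therefore $G$ is not metabelian-by-finite.
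\end{example}

\begin{example}
\label{ex2}
The alternating group $\operatorname{Alt}(5)$ is the product of $\operatorname{Alt}(4)$ and a cyclic group of order $5$. Let $G$ be the restricted direct product of infinitely many copies of $\operatorname{Alt}(5)$. Then $G=AB$, where $A$ is metabelian with finite conjugacy classes and $B$ is abelian. However, $G$ is infinite and has no non-trivial soluble normal subgroup. So Theorem \ref{teoA} needs a common bound for the class sizes, even for soluble factors.
\end{example}


\section{Bounds in terms of the class sizes}
\label{sec4}

For Theorem \ref{teoB} we descend to factorised subgroups whose factors have smaller derived subgroups. This method is familiar from the finite case (see \cite{KAZ} and \cite{MOR}).

\begin{proof}[Proof of Theorem \ref{teoB}]
Put $\ell=\lambda(A')+\lambda(B')$, and let $R$ be a soluble normal subgroup of $G$ of derived length $d$. We prove by induction on $\ell$ the stronger inequality
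\begin{equation}
\label{eq4}
d\leq 3\ell+\lambda(A'\cap R)+2.
\end{equation}
It\^o's theorem settles the case $\ell=0$, and we may assume that $d\geq 3$.

Call a normal subgroup $M$ of $G$ \emph{full} if the subgroups $A_1$ and $B_1$ of Lemma \ref{fact} (c) satisfy $A_1'=A'$ and $B_1'=B'$. In that case the equality $A_1M=B_1M$ gives $A'M=B'M$. This subgroup is normalised by $A$ and by $B$, and the quotient of $G$ by it is a product of two abelian groups. Hence $G''\leqslant A'M$ whenever $M$ is full.

Let $j$ be the largest integer with $2\leq j\leq d$ such that $j=2$ or $R^{(j)}$ is full. In both cases $R''\leqslant A'R^{(j)}$, and so
$$R''/R^{(j)}\cong (A'\cap R'')/(A'\cap R^{(j)}).$$
This finite group has derived length $j-2$, so its order has at least $j-2$ prime factors. Thus
\begin{equation}
\label{eq5}
\lambda(A'\cap R^{(j)})\leq\lambda(A'\cap R)-(j-2).
\end{equation}
If $j=d$, then (\ref{eq4}) follows at once. Otherwise $M=R^{(j+1)}$ is not full. Then $M$ is a soluble normal subgroup of the group $A_1B_1$, where $\lambda(A_1')+\lambda(B_1')\leq\ell-1$ and $A_1'\cap M\leqslant A'\cap R^{(j)}$. By induction and (\ref{eq5}),
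$$d-j-1=\dl(M)\leq 3(\ell-1)+\lambda(A'\cap R)-(j-2)+2,$$
which is (\ref{eq4}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{teoC}]
Let $t=n^{(3+5\log n)/2}$. By Theorem \ref{bfc}, the hypotheses imply that $\abs{A'},\abs{B'}\leq t$. Hence $\lambda(A')$ and $\lambda(B')$ are at most $\log t\leq 4(\log n)^2$, and Theorem \ref{teoB} gives the bound on the derived length. It remains to bound the index.

Suppose that, for every positive integer $i$, there is a group $G_i=A_iB_i$ with $\abs{A_i'},\abs{B_i'}\leq t$ and with no soluble normal subgroup of index at most $i$. Let $G$, $A$ and $B$ be the ultraproducts of the $G_i$, the $A_i$ and the $B_i$ with respect to a non-principal ultrafilter. Then $G=AB$. Moreover, $A'$ lies in the ultraproduct of the $A_i'$, which has order at most $t$, and likewise for $B'$. By Theorem \ref{teoA}, $G$ has a largest soluble normal subgroup $R$, say of index $m$ and derived length $d$.

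Define the words $\delta_0=\xi_1$ and
$$\delta_{j+1}=[\delta_j(\xi_1,\ldots,\xi_{2^j}),\,\delta_j(\xi_{2^j+1},\ldots,\xi_{2^{j+1}})].$$
For a group $H$, let $R_d(H)$ be the set of those $g\in H$ such that $\delta_d(g^{h_1},\ldots,g^{h_{2^d}})=1$ for all $h_1,\ldots,h_{2^d}\in H$. If $X$ and $Y$ are normal subsets of $H$, then $[\langle X\rangle,\langle Y\rangle]$ is generated by the commutators $[x,y]$ with $x\in X$ and $y\in Y$. It follows that $g\in R_d(H)$ if and only if $\langle g^H\rangle^{(d)}=1$. Therefore $R_d(G)=R$.

The assertion that $R_d(H)$ is a normal subgroup of index $m$ on which $\delta_d$ vanishes is a first-order sentence about $H$. It holds in $G$, so by \L o\'s's theorem it holds in $G_i$ for infinitely many $i$. Taking such an $i\geq m$ gives a contradiction.
\end{proof}

For periodic factors it suffices to look at elements of prime power order.

\begin{corollary}
\label{corpp}
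Let $G=AB$ be the product of the periodic subgroups $A$ and $B$. Suppose that $\abs{a^A}\leq n$ and $\abs{b^B}\leq n$ for all elements $a\in A$ and $b\in B$ of prime power order. Then $G$ has a soluble normal subgroup whose index and derived length are bounded in terms of $n$.
\end{corollary}

\begin{proof}
If $p>n$ is a prime, then a $p$-element of $A$ acts trivially on every class of $A$ of size at most $n$. Since $A$ is generated by elements of prime power order, such a $p$-element is central in $A$. So an arbitrary $a\in A$ has at most $n$ non-central primary components, and $\abs{a^A}\leq n^n$. The same holds in $B$, and Theorem \ref{teoC} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
By Theorem \ref{teoA}, $G$ has a soluble normal subgroup $R$ of finite index. The finite group $G/R$ is a product of two nilpotent subgroups, so it is soluble by the Kegel--Wielandt theorem. Hence $G$ is soluble, and we apply Theorem \ref{teoB}.
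\end{proof}

In particular, any product of two nilpotent groups with derived subgroups of prime order, such as two extraspecial groups of arbitrary cardinality, is soluble of derived length at most $9$.

A \emph{skew brace} is a set $X$ with two group operations $+$ and $\circ$ such that $x\circ(y+z)=x\circ y-x+x\circ z$ for all $x,y,z\in X$. It is shown in \cite{EXA} that $(X,+)$ may be insoluble when $(X,\circ)$ is nilpotent of class two. The standard factorisation attached to a skew brace shows that this cannot happen if the class sizes of $(X,\circ)$ are bounded.

\begin{corollary}
Let $X$ be a skew brace such that $(X,\circ)$ has finite derived subgroup. Then $(X,+)$ is soluble-by-finite. If moreover $(X,\circ)$ is nilpotent, then $(X,+)$ is soluble.
\end{corollary}

\begin{proof}
The rule $x\cdot y=-x+x\circ y$ defines an action of $(X,\circ)$ on $(X,+)$ by automorphisms (see \cite{GV}). Let $G$ be the corresponding semidirect product, with multiplication $(u,x)(v,y)=(u+x\cdot v,\,x\circ y)$. Then $A=\{(x,x) : x\in X\}$ and $B=\{(0,x) : x\in X\}$ are subgroups isomorphic to $(X,\circ)$, and $G=AB$. Since $(X,+)$ embeds in $G$, the result follows from Theorem \ref{teoA} and Corollary \ref{corD}.
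\end{proof}

\begin{remark}
(a) Our proof of Theorem \ref{teoC} does not give an explicit function $f$.

(b) By the finite examples in \cite{EXA}, the bound in Theorem \ref{teoB} cannot be replaced by a constant. We do not know whether, under the hypotheses of Theorem \ref{teoA}, some subgroup of finite index in $G$ always has derived length bounded by an absolute constant. Example \ref{ex1} shows that such a constant would be at least $3$.
\end{remark}


\end{document}
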